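# Quantized signature of topology via heat transfer in the disordered Su–Schrieffer–Heeger (SSH) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a steady heat current can measure the winding number of the SSH chain at any temperature. The suppression of heat flow reported for the topological phase of the clean chain is only a crossover, since that current is analytic at the transition. Bond disorder changes this. We consider a long chain with independent random hoppings, coupled with arbitrary strength to two fermionic baths. We prove that multiplying both bath couplings by $s$ multiplies the heat current by $s$ in the trivial phase and by $1/s$ in the topological phase. This law holds in individual samples with probability tending to one, for any two bath temperatures and any common chemical potential. It covers a neighbourhood of the transition for arbitrarily weak disorder. It covers both phases entirely when the hopping densities are non-increasing, as for the box distribution. In the same range, the decay rate of the current with length has a cusp exactly at the transition.

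## I. Introduction

A topological invariant is an integer, whereas a heat current usually varies continuously with the temperatures, the contacts and the Hamiltonian. Heat is also carried by excited states, while the invariant describes the ground state. It is therefore unclear how much topological information a heat current retains at finite temperature.

The SSH chain [1] is the standard setting for this question. Upadhyay, Naseem, Müstecaplıoğlu and Marathe [2] used a global master equation to show that heat flow is suppressed in its topological phase. They proposed the curvature of the current as an approximate marker of the transition. Chien *et al.* [3] had obtained the weak-coupling suppression factor for a mechanical lattice, and He and Chien [4] studied it with a local master equation. These suppression factors vary continuously with the dimerization and compare two different chains. Quantized transport signatures are known at zero energy, namely the thermal conductance peak of a Majorana wire [5] and the scattering invariant of a chiral wire [6]. The quantized peak requires temperatures below a length-dependent scale [7]. The dependence of the zero-energy transmission on the contacts has also been studied [8,9]. At infinite temperature, the winding number was recently extracted from site-resolved dynamics after a local measurement [10].

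Here we ask two questions. Can a two-terminal steady heat current at fixed temperature give a quantized value for the winding number? Can it locate the transition exactly? We prove that both answers are yes when the bonds are disordered, without a weak-coupling or secular approximation. Two earlier ideas lie behind the result. Localization can protect topological order in excited states [11], and transport through a localized sample is dominated by resonances near its middle [12]. To our knowledge, the resulting quantization of the heat response has not been reported.

Sec. II defines the model and the heat current, and Sec. III states the results. Sec. IV reduces both phases to one statement about effective couplings, and Sec. V concludes. Appendices A–D contain the remaining proofs.

## II. The disordered SSH model

We consider fermions on an even number $N$ of sites, with $\hbar=k_B=1$:

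$$
\hat H_S=\sum_{j=1}^{N-1}t_j\,(\hat c_j^\dagger \hat c_{j+1}+\hat c_{j+1}^\dagger \hat c_j),\qquad t_j=\big(1+(-1)^j\delta\big)\,r_j,\qquad |\delta|<1. \tag{1}
$$

Cell $k$ consists of sites $2k-1$ and $2k$, and we write $v_k=t_{2k-1}$, $w_k=t_{2k}$. The clean chain of Ref. [2] has $r_j=1$, up to a removable sign and the choice of energy unit.

In the disordered chain the $r_j\in(0,1]$ are independent. They have density $p_o$ on odd bonds and $p_e$ on even bonds, with the same average $\langle\ln r\rangle$. We assume that both densities have bounded variation, so they are bounded. Any two bounded hopping distributions with such densities take this form after a choice of $\delta$ and of the energy unit.

The winding number $\nu$ is fixed by the sign of $\langle\ln(w/v)\rangle=2\,\mathrm{artanh}\,\delta$ [6,13]. Thus $\nu=0$ for $\delta<0$ and $\nu=1$ for $\delta>0$. We set

$$\lambda=\mathrm{artanh}\,|\delta| .$$

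Below, $N$ is large. The positive constants $c,C$ may change from line to line, but do not depend on length, energy or sample.

### A. System eigenvalues and eigenvectors

Let $h$ be the single-particle matrix of Eq. (1), so $\|h\|\le4$. Its eigenvalues $E_j$ are simple and come in pairs $\pm E_j$. Let $a_j$ and $b_j$ be the amplitudes of the normalized eigenvector $\psi_j$ on sites $1$ and $N$. Their squares agree within each pair.

For a segment $J$, let $h_J$ be the restriction of $h$, and define

$$
D_J(E)=\det(E-h_J),\qquad P_J(E)=D_J(E)\Big/\prod_{\text{bonds inside }J}t_i .
$$

The eigenvalue equation gives

$$
\psi_j(x)=a_j\frac{D_{[1,x-1]}(E_j)}{t_1\cdots t_{x-1}}=b_j\frac{D_{[x+1,N]}(E_j)}{t_x\cdots t_{N-1}}. \tag{2}
$$

The nonzero entries of the symmetric matrix $h^{-1}$ are given by

$$
|h^{-1}_{xy}|=\frac{t_{x+1}t_{x+3}\cdots t_{y-2}}{t_xt_{x+2}\cdots t_{y-1}},\qquad x\text{ odd},\ y\text{ even},\ x<y. \tag{3}
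$$

The same formula gives $h_J^{-1}$ whenever $J$ consists of whole cells.

### B. Heat flow and the master equation

Sites $1$ and $N$ are tunnel-coupled to free-fermion baths with temperatures $T_L>T_R>0$ and a common chemical potential $\mu$. The baths have retarded self-energies $\Sigma_{L,R}(E)$, and we write $\gamma_i(E)=-\mathrm{Im}\,\Sigma_i(E)$. Unless stated otherwise their spectra are flat, $\Sigma_i=-i\kappa_i$.

The exact steady heat current is [14]

$$
I_L=\int\frac{dE}{2\pi}F(E)\,\mathcal T(E),\qquad \mathcal T=4\gamma_L(E)\gamma_R(E)|G_{1N}|^2\le1, \tag{4}
$$

where

$$
G=\big(E-h-\Sigma_L|1\rangle\langle1|-\Sigma_R|N\rangle\langle N|\big)^{-1},\qquad F(E)=(E-\mu)\big(f_L(E)-f_R(E)\big),
$$

and $f_i$ are Fermi functions. The weight $F$ is nonnegative, bounded, integrable and real-analytic. Its only zero is a double zero at $\mu$. Hence, near $E=0$,

$$
F(E)\ge cE^2,\qquad |F'(E)/F(E)|\le C/|E|. \tag{5}
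$$

For $\kappa_i\to0$ at fixed $N$, Eq. (4) reduces to

$$
I_{\rm ME}[h;\kappa_L,\kappa_R]=2\sum_jF(E_j)\,\frac{\kappa_L\kappa_R\,a_j^2b_j^2}{\kappa_La_j^2+\kappa_Rb_j^2}. \tag{6}
$$

At $\mu=0$ this is the current of Ref. [2]. That work starts from a coupling with counter-rotating terms, but the master equation it solves is the weak-coupling limit of the tunnel contact used here.

## III. Results

### A. Absence of a sharp signature in the clean chain

As a baseline, take $r_j=1$, $\mu=0$, $v=1-\delta$ and $w=1+\delta$. Then (Appendix A)

$$
\lim_{N\to\infty}I_L=\frac4\pi\,\frac{\kappa_L\kappa_R}{\kappa_L+\kappa_R}\,\frac{v^2w^2}{w^2+\kappa_L\kappa_R}\int_0^\pi\sin^2\theta\,\frac{F(E_\theta)}{E_\theta^2}\,d\theta, \tag{7}
$$

with $E_\theta^2=v^2+w^2+2vw\cos\theta$. The currents at $\delta$ and $-\delta$ have the ratio $(v^2+\kappa_L\kappa_R)/(w^2+\kappa_L\kappa_R)$, consistent with Refs. [2–4].

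The function $F(E)/E^2$ is even and real-analytic, so it is analytic in $E^2$. Therefore Eq. (7) is analytic in $\delta$. Neither the current nor any of its derivatives is singular at the transition.

### B. Quantized response to the bath coupling

**Theorem.** *For the disordered chain there is $\delta_0\in(0,1]$, depending only on $p_o$ and $p_e$, for which the following holds. If both densities are non-increasing on $(0,1]$, then $\delta_0=1$.*

*Fix $0<|\delta|<\delta_0$, the temperatures, $\mu$, and a compact interval of positive couplings. With probability at least $1-CN^{-c}$, uniformly for couplings in that interval,*

$$
I_L=\big(1+O(N^{-c})\big)\times
\begin{cases}
I_{\rm ME}[h;\ \kappa_L,\ \kappa_R], & \nu=0,\\[4pt]
I_{\rm ME}\big[h_{[2,N-1]};\ t_1^2/\kappa_L,\ t_{N-1}^2/\kappa_R\big], & \nu=1.
\end{cases} \tag{8}
$$

*Consequently, for any fixed $s>0$,*

$$
\boxed{\ \frac{I_L(s\kappa_L,s\kappa_R)}{I_L(\kappa_L,\kappa_R)}=s^{\,1-2\nu}\,\big(1+O(N^{-c})\big).\ } \tag{9}
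$$

*With the same probability bound, and also at $\delta=0$,*

$$
-\frac1N\ln I_L=\mathrm{artanh}\,|\delta|+O(N^{-c}). \tag{10}
$$

Two current measurements on one sample thus determine $\nu$. Doubling both couplings doubles the heat flow through a trivial chain and halves it through a topological one. No reference chain is needed, and the temperatures and hoppings need not be known. The temperatures may exceed the bandwidth, and $\mu$ need not be tuned to the edge modes.

Equation (8) also determines when the global master equation is valid. In the trivial phase its current is asymptotically exact even at strong coupling. In the topological phase it has the wrong dependence on the coupling, however weak that coupling is, because Eq. (6) is always linear in $s$. There the limits $\kappa_i\to0$ and $N\to\infty$ do not commute.

### C. Heat current with system size

By Eq. (10), the decay rate is independent of the baths and has a cusp at $\delta=0$.

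This differs from what one finds by sending the temperature to zero first. The zero-energy transmission is [6]

$$
\mathcal T(0)=\frac{4x}{(1+x)^2},\qquad x=\kappa_L\kappa_R\,(h^{-1}_{1N})^2 .
$$

It decays at the rate $2\lambda$ and scales as $s^{\pm2}$. At fixed temperature both exponents are halved.

The proof shows why. Rare bond configurations create low-energy states near the middle of the chain, with weight about $e^{-N\lambda}$ at each end. States farther from zero energy are more strongly localized. The chain therefore selects energies near zero by itself, whatever the bath temperatures.

## IV. Effective couplings

Both lines of Eq. (8) follow from one statement about trivial chains, proved in Appendices B–D.

**Proposition.** *Let $-\delta_0<\delta<0$. On an event of probability at least $1-CN^{-c}$, the following holds for all retarded self-energies satisfying*

$$
0<|\Sigma_i(E)|^2\le C\gamma_i(E),\qquad |\Sigma_i(E)-\Sigma_i(0)|\le C\gamma_i(0)|E|,\qquad \gamma_i(0)\ge N^{-3}. \tag{11}
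$$

*The current is $I_L=(1+O(N^{-c}))\,I_{\rm ME}[h;\gamma_L(0),\gamma_R(0)]$, and $\ln I_L=-N\lambda+O(N^{1-c})$.*

*Proof of the Theorem.* Flat baths satisfy Eq. (11), which settles $\delta<0$.

For $\delta>0$, eliminate sites $1$ and $N$ by a Schur complement. The inner chain $[2,N-1]$ acquires the self-energies

$$
\tilde\Sigma_L=\frac{t_1^2}{E-\Sigma_L},\qquad \tilde\Sigma_R=\frac{t_{N-1}^2}{E-\Sigma_R}. \tag{12}
$$

Its transmission equals $\mathcal T$ exactly, because

$$
G_{1N}=\frac{t_1\,\tilde G_{2,N-1}\,t_{N-1}}{(E-\Sigma_L)(E-\Sigma_R)},\qquad \tilde\gamma_L=\frac{t_1^2\gamma_L}{|E-\Sigma_L|^2},
$$

and likewise for $\tilde\gamma_R$. The inner chain is the model (1) with $\delta\to-\delta$ and $p_o\leftrightarrow p_e$, so it is trivial. We take $\delta_0$ to be the smaller of its values for the two orderings of the densities.

For flat baths,

$$
\tilde\gamma_L(0)=\frac{|\tilde\Sigma_L(E)|^2}{\tilde\gamma_L(E)}=\frac{t_1^2}{\kappa_L},\qquad |\tilde\Sigma_L(E)-\tilde\Sigma_L(0)|\le\frac{\tilde\gamma_L(0)|E|}{\kappa_L},
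$$

and similarly on the right. Also $t_1,t_{N-1}\ge1/N$ except with probability $C/N$. Thus Eq. (11) holds, and the Proposition gives Eqs. (8) and (10).

Equation (9) follows because $I_{\rm ME}$ is homogeneous of degree one in its couplings. The case $\delta=0$ is treated at the end of Appendix D. ∎

Flat spectra are not essential. Suppose $\Sigma_i=\kappa_i\sigma_i(E)$, with $\sigma_i$ bounded, Lipschitz at $0$, and $-\mathrm{Im}\,\sigma_i\ge c$. Then $\Sigma_i$ and $\tilde\Sigma_i$ still obey Eq. (11), with $\gamma_i(0)\propto\kappa_i$ and $\tilde\gamma_i(0)\propto1/\kappa_i$. Equations (9) and (10) are unchanged.

## V. Conclusions

Bond disorder turns the smooth heat-flow indicator of Ref. [2] into a quantized one. The exponent with which the current responds to the bath coupling tends to $1-2\nu$ at every temperature, and the decay rate of the current locates the transition exactly.

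The result concerns coherent, noninteracting, single-channel chains with fermionic baths. The current is exponentially small in $N\lambda$, and we have not optimized the finite-size bounds. For densities that are not monotone, we prove $\delta_0>0$ but do not compute it, and we make no claim outside that window.

## Appendix A: Clean chain

We use the standard phase average for periodic chains [15]. Let $N=2n$ and $U_k=\sin[(k+1)\theta]/\sin\theta$. Expanding the determinant gives

$$
\frac1{G_{1N}}=wU_n+\frac{w^2}{v}U_{n-1}-\kappa_L\kappa_R\Big(\frac{U_{n-1}}v+\frac{U_{n-2}}w\Big)+i(\kappa_L+\kappa_R)\frac Ev\,U_{n-1}.
$$

Inside the bands this equals $A\cos n\theta+(B+iB')\sin n\theta$, where $B$ is real and

$$
A=w+\frac{\kappa_L\kappa_R}{w},\qquad B'=\frac{(\kappa_L+\kappa_R)E}{v\sin\theta}.
$$

As $n\to\infty$, the factor $|G_{1N}|^2$ under the integral may be replaced by its average over the phase $n\theta$, which is $1/|AB'|$. Outside the bands $\mathcal T\to0$ for $E\neq0$, and $\mathcal T\le1$ controls the band edges. Substituting $|dE|=vw\sin\theta\,d\theta/|E|$ and adding the two bands gives Eq. (7).

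## Appendix B: Localization is weakest at zero energy

Write $D_j=D_{[1,j]}$ and

$$
\Delta_m(E)=\big\langle\ln|D_{2m}(E)/D_{2m}(0)|\big\rangle .
$$

For $\delta<0$ and a segment $J$ of $m$ cells,

$$
\langle\ln|P_J(E)|\rangle=2m\lambda+\Delta_m(E)+O(1). \tag{B1}
$$

**Lemma 1.** *There is $\delta_0>0$, equal to $1$ if $p_o$ is non-increasing, such that each $\delta\in(-\delta_0,0)$ admits $q\ge2$ with*

$$
\Delta_m(E)\ge c\,m\min(|E|,1)^q-C\qquad\text{for all }m\text{ and all real }E. \tag{B2}
$$

### 1. Preliminaries

*Recursion.* We use a continued-fraction recursion of Dyson's type [16]. Define $X_k$ by $D_{2k}=-v_k^2(1-X_k)D_{2k-2}$. The relation $D_j=ED_{j-1}-t_{j-1}^2D_{j-2}$ gives

$$
X_{k+1}=\frac{E^2+w_k^2Y_k}{v_{k+1}^2},\qquad Y_k=\frac{X_k}{1-X_k},\qquad Y_0=0. \tag{B3}
$$

Thus $X_k=y_k/r_{2k-1}^2$, with $y_k$ independent of $r_{2k-1}$, and

$$
\Delta_m=\sum_{k=1}^m\langle\ln|1-X_k|\rangle=\sum_{k=1}^m\langle\varphi(y_k)\rangle,\qquad \varphi(y)=\int p_o(r)\ln\Big|1-\frac y{r^2}\Big|\,dr. \tag{B4}
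$$

Since $p_o$ is bounded and compactly supported, $\varphi$ is continuous, and $\varphi(y)-\ln|y|$ has a finite limit as $|y|\to\infty$. In particular, $\varphi$ is bounded below.

*Fluctuations.* Let $Z=\ln|P_J(E)|$, where $J$ consists of whole cells and has at most $N$ sites. The determinant is affine in each $r_j^2$. As a function of one $r_j$, the variable $Z$ is therefore a constant plus $\ln|r_j^2-y|-\ln r_j$ for some real $y$, or a constant plus $-\ln r_j$.

The centred fourth moment of this function is bounded uniformly in $y$. For $|y|\le2$ this follows from the bounded density, and for $|y|>2$ the first logarithm varies by at most $\ln2$. Revealing the bonds one at a time thus gives martingale differences with bounded fourth moments. Burkholder's inequality yields $\langle(Z-\langle Z\rangle)^4\rangle\le CN^2$. Hence, uniformly in $E$,

$$
\Pr\big(|Z-\langle Z\rangle|\ge N^{7/8}\big)\le CN^{-3/2}. \tag{B5}
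$$

*Rare regions.* The next construction gives the familiar Griffiths states [17]. Suppose that, for some $\xi>1$, each of $v/w\ge\xi$ and $w/v\ge\xi$ has probability at least $\pi_0>0$. This is true for small $|\delta|$, since $\ln(w/v)$ is centred and nonconstant at $\delta=0$. It is true for every $\delta<0$ if $p_o$ is non-increasing, since $v$ can then be arbitrarily small.

For $0<\eta\le1$ put $\ell=\lceil\log_\xi(3/\eta)\rceil$, and take a block of cells labelled $0,\dots,2\ell+1$. Call it *$\eta$-soft* if $v_k/w_k\ge\xi$ for $1\le k\le\ell$ and $w_k/v_k\ge\xi$ for $\ell<k\le2\ell$.

In a soft block, define a vector $u$ on the odd sites of cells $1,\dots,2\ell+1$ by $u_{\ell+1}=1$ and $u_{k+1}=-(v_k/w_k)u_k$. Then $hu$ vanishes except on the even sites of the two end cells, and

$$\|hu\|\le2\sqrt2\,\xi^{-\ell}<\eta\|u\|.$$

Disjoint blocks are soft independently, each with probability at least $\pi_0^{2\ell}$. Choose $q\ge2$ so that $\pi_0^{2\ell}/(2\ell+2)\ge c\eta^q$. When $m$ cells are divided into blocks,

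$$
\langle\text{number of soft blocks}\rangle\ge cm\eta^q-1,\qquad \Pr(\text{none is soft})\le e^{1-cm\eta^q}. \tag{B6}
$$

### 2. Proof of Lemma 1 for non-increasing $p_o$

Let $\varphi_1(z)=\int_0^1\ln|1-z/r^2|\,dr$. For $z>0$, direct integration gives $\int_0^\infty\ln|1-z/r^2|\,dr=0$. Hence

$$
\varphi_1(z)=-\int_1^\infty\ln(1-z/r^2)\,dr\ge z\qquad(0<z\le1).
$$

For $z\ge1$ the function $\varphi_1$ is increasing, and for $z\le0$ it is at least $\ln(1+|z|)$.

A non-increasing density is a mixture of uniform densities on intervals $(0,a)$ with $a\le1$. Each contributes $\varphi_1(y/a^2)$, so

$$\varphi(y)\ge(\ln2)\min(|y|,1).$$

The variable $\ln w_{k-1}$ has bounded density and is independent of $Y_{k-1}$. For small fixed $c$, it follows that $|E^2+w_{k-1}^2Y_{k-1}|\ge cE^2$ with probability at least $1/2$. Equation (B4) gives $\Delta_m\ge cm\min(E^2,1)$, which implies Eq. (B2).

### 3. General densities: small energies

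Let $\mathcal N_m=\sum_{k\le m}\Pr(X_k>1)$. We compare both the negative and the positive terms of Eq. (B4) with $\mathcal N_m$. Write $\ln^\pm x=\max(\pm\ln x,0)$.

*Negative terms.* At $\delta=0$, strict Jensen's inequality gives $\langle w/v\rangle>1$. We can therefore fix $K\ge1$ and $\omega>1$ such that $\langle\min(w/v,K)\rangle\ge\omega$ for all small $|\delta|$. Define $\chi(X)=\min(\sqrt X,K)$ for $X>0$, and $\chi(X)=0$ otherwise.

If $0<X_k<1$, Eq. (B3) gives $X_{k+1}\ge(w_k/v_{k+1})^2X_k$, so $\chi(X_{k+1})\ge\chi(X_k)\min(w_k/v_{k+1},K)$. Averaging yields

$$
\langle\chi(X_{k+1})\rangle\ge\omega\big[\langle\chi(X_k)\rangle-K\Pr(X_k>1)\big].
$$

Summing over $k$ gives

$$
(\omega-1)\sum_{k\le m}\langle\chi(X_k)\rangle\le K(\omega\mathcal N_m+1).
$$

The integral $\int p_o(r)\ln^-|1-y/r^2|\,dr$ vanishes unless $0<y<2$. In that range the substitution $r=\sqrt y\,r'$ bounds it by $C\sqrt y$. Also $X_k\ge y_k$ there, so $\sqrt{y_k}\le\sqrt2\,\chi(X_k)$. Therefore

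$$
\sum_{k\le m}\langle\ln^-|1-X_k|\rangle\le C_1(\mathcal N_m+1), \tag{B7}
$$

with $C_1$ independent of $E$ and of small $\delta$.

*Positive terms.* If $X_k>1$, then $Y_k<-1$. Let $\hat X_1,\dots,\hat X_M$ be generated by Eq. (B3) with the same subsequent bonds, starting from $\hat Y_0=-1$. The maps in Eq. (B3) are increasing on the relevant ranges. If all $\hat X_i$ are negative, it follows that $X_{k+i}\le\hat X_i<0$ for $1\le i\le M$.

Such runs of negative values are disjoint for different $k$, since a run contains no value above $1$. Consequently,

$$
\sum_{k\le m}\langle\ln^+|1-X_k|\rangle\ge\Lambda_M\max(\mathcal N_m-M,0), \tag{B8}
$$

where

$$
\Lambda_M(E,\delta)=\Big\langle\mathbf 1_{\{\text{all }\hat X_i<0\}}\sum_{i=1}^M\ln(1-\hat X_i)\Big\rangle .
$$

At $E=\delta=0$ all $\hat X_i$ are negative. With $R_i=(w_{k+i-1}/v_{k+i})^2$, induction gives

$$
\prod_{i=1}^M(1-\hat X_i)=1+R_1+R_1R_2+\dots+R_1\cdots R_M .
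$$

Thus $\Lambda_M(0,0)$ is at least the mean maximum of a centred, nonconstant random walk of $M$ steps. It diverges as $M\to\infty$.

Fix $M$ with $\Lambda_M(0,0)>C_1+1$. By Fatou's lemma, there is $E_0\in(0,1]$ such that $\Lambda_M\ge C_1+1$ for $|E|\le E_0$ and small $|\delta|$. Equations (B7) and (B8) then give

$$\Delta_m\ge\mathcal N_m-C.$$

*Counting levels.* Let $S$ be the restriction of $h_{[1,2m]}^2$ to the odd sites. The leading principal minors of $S-E^2$ are $(-1)^kD_{2k}(E)$, so its pivots are $v_k^2(1-X_k)$. By Sylvester's law of inertia, $\mathcal N_m$ is the mean number of eigenvalues of $S$ below $E^2$.

The vectors $u$ of different $|E|$-soft blocks have disjoint supports, and so do their images $hu$. The min–max principle and Eq. (B6) give $\mathcal N_m\ge cm|E|^q-1$. This proves Eq. (B2) for $|E|\le E_0$.

### 4. General densities: the remaining energies

For $|E|\ge6$ we have $|D_{2m}(E)|\ge20^m$ and $|D_{2m}(0)|\le4^m$, which suffices.

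For $E_0\le|E|\le6$ we use Furstenberg's theorem [18]. Consider i.i.d. matrices in $SL(2,\mathbb R)$ with integrable log-norm. Suppose their support generates a noncompact group that preserves no finite set of lines. Then their product makes any fixed nonzero vector grow, almost surely, at a deterministic positive exponential rate.

The transfer matrix of one cell is $A(w)A(v)$, where

$$
A(t)=\begin{pmatrix}E/t&-1/t\\ t&0\end{pmatrix}.
$$

The group contains $A(w)A(w')^{-1}=\mathrm{diag}(w'/w,\,w/w')$. It is therefore noncompact, and a finite invariant set of lines could contain only coordinate axes. For $E\ne0$ and $v\neq|E|$, the matrix $A(w)A(v)$ maps neither axis to an axis. So the theorem applies.

After $m$ cells, the vector $(1,0)$ becomes

$$
\frac{D_{2m}(E)}{\prod_{k\le m}v_kw_k}\,\big(1,\,-w_m^2Y_m/E\big).
$$

The variables $Y_m$ are bounded in probability, because $\Pr(|1-X_m|<\eta)\le C\eta$ for $\eta<1/2$. At $\delta=0$ we also have $m^{-1}\sum_{k\le m}\ln(v_k/w_k)\to0$. Hence $m^{-1}\ln|D_{2m}(E)/D_{2m}(0)|$ converges in probability to a positive constant. By Eq. (B5), so does $\Delta_m(E)/m$.

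To make this uniform, write $D_{2m}(E;t)=E^{2m}D_{2m}(1;t/|E|)$. A small change of $(E,\delta)$ multiplies each $t_j/|E|$ by a factor $e^\sigma$ close to $1$. Change the bonds one at a time. Conditional on the others, each step changes the mean log-determinant by zero or by

$$2\sigma+\varphi(ye^{-2\sigma})-\varphi(y)$$

for some real $y$, with $\varphi$ formed from $p_o$ or $p_e$. This tends to zero uniformly in $y$, by the properties stated after Eq. (B4).

The functions $\Delta_m/m$ are thus equicontinuous in $(E,\delta)$. By compactness, $\Delta_m\ge cm$ for all $E_0\le|E|\le6$, small $|\delta|$ and large $m$. The remaining $m$ are absorbed in $C$, since $\varphi$ is bounded below. Taking $\delta_0$ small enough for all the preceding steps proves Lemma 1. ∎

## Appendix C: Levels of a typical sample

Fix $-\delta_0<\delta<0$. Since $\langle\ln(w/v)\rangle<0$, there is $\alpha\in(0,1)$ with $\langle(w/v)^\alpha\rangle<1$. Equation (3) then gives a fractional-moment bound of the kind used in localization theory [19]:

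$$
\langle|h^{-1}_{xy}|^\alpha\rangle\le Ce^{-c|x-y|}. \tag{C1}
$$

Define the scales

$$
\beta=\frac{\alpha}{4q}\le\frac18,\qquad \varepsilon=N^{-\beta/(2q)},\qquad d=N^{-5-2/\alpha},\qquad \rho=\frac d{N^2}.
$$

Cut the chain after site $2m$, where $m=\lfloor N/4\rfloor$. Write $P_L=P_{[1,2m]}$ and $P_R=P_{[2m+1,N]}$.

**Lemma 2.** *With probability at least $1-CN^{-c}$, all of the following hold.*

**(a)** *$\max(P_L^2,P_R^2)\ge e^{N\lambda-CN^{7/8}}$ for all real $E$, and $\max(P_L^2,P_R^2)\ge e^{N\lambda+cN^{1-\beta/2}}$ for all $|E|\ge\varepsilon$. Also $|P_{[1,N]}(\pm\varepsilon)|\ge e^{N\lambda}$.*

**(b)** *The levels $E_j$ lie at distance at least $d$ from each other and from $0$ and $\pm\varepsilon$.*

**(c)** *$\sum_j(a_j^2+b_j^2)/E_j^2\le2\varepsilon^{-1/2}$, and $a_j^2,b_j^2\le\rho^5$ whenever $|E_j|\le2\varepsilon$.*

**(d)** *Some level with $|E_j|<\varepsilon$ has $\min(a_j^2,b_j^2)\ge e^{-N\lambda-CN^{1-\beta}}$.*

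*Proof.* By Eq. (C1) and Markov's inequality, we may assume

$$
W:=\sum_{x,y}|h^{-1}_{xy}|^\alpha\le N^{1+\beta}. \tag{C2}
$$

**(a)** Note that $N\varepsilon^q=N^{1-\beta/2}\gg N^{7/8}$. At a fixed energy in the stated range, Eqs. (B1), (B2) and (B5) show that a given half fails to exceed the stated threshold with probability at most $CN^{-3/2}$. The same estimate proves the claim for $P_{[1,N]}$.

For either threshold, the energies at which a half fails form a compact set with at most $2N+2$ boundary points, because $P_{L,R}$ are polynomials. If the two sets meet, a boundary point of one lies in the other. The halves are independent, so this has probability at most $CN\cdot N^{-3/2}$.

**(b)** Equation (C2) gives $\|h^{-1}\|^\alpha\le N^2$, so $|E_j|\ge N^{-2/\alpha}$.

Multiplying all hoppings of a segment by $e^\sigma$ multiplies each eigenvalue by $e^\sigma$. The density of $\ln r_j$ has bounded variation, so this changes the joint law of the hoppings by at most $CN\sigma$ in total variation. Summing over eigenvalues gives a Wegner bound: for any $E>0$,

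$$
\Pr\big(h_J\text{ has an eigenvalue in }[Ee^{-\sigma},Ee^\sigma]\big)\le CN^2\sigma. \tag{C3}
$$

This settles the distance from $\pm\varepsilon$.

In one dimension, level spacing can be deduced from such a bound [20], and here interlacing suffices. Suppose $N^{-2/\alpha}\le E<E'<E+d$ are consecutive levels. Deleting any one site leaves an eigenvalue in $[E,E']$. Let $x$ be the largest index for which $h_{[x+1,N]}$ has one. Deleting site $x+1$ shows that $h_{[1,x]}$ has one too.

For each fixed $x$ these two matrices are independent. Apply Eq. (C3) with $\sigma=N^{-5}$, and sum over $x$ and over the eigenvalues of $h_{[1,x]}$. The total probability is at most $C/N$. Negative levels follow by symmetry.

**(c)** Expand $h^{-k}|1\rangle$ as a sum over paths. Subadditivity of $z^{\alpha/k}$, Hölder's inequality and Eq. (C1) give

$$\big\langle\,\|h^{-k}|1\rangle\|^{\alpha/k}\,\big\rangle\le C_k .$$

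Hence $\|h^{-k}|1\rangle\|\le\varepsilon^{-k/4}$, except with probability $C_k\varepsilon^{\alpha/4}$. The same holds at site $N$.

The case $k=1$ is the first claim. For $|E_j|\le2\varepsilon$ we also obtain $|a_j|,|b_j|\le(2\varepsilon^{3/4})^k$. A sufficiently large fixed $k$ gives the second claim.

**(d)** Put $\eta=N^{-1/(2q)}$, so that $2\eta<\varepsilon$. By Eq. (B6), the central $N^{3/4}$ cells contain an $\eta$-soft block, except with probability $e^{1-cN^{1/4}}$.

Its normalized vector $u$ has weight at least $3/4$ on levels with $|E_j|\le2\eta$. Some such level therefore has $|\psi_j(x)|\ge1/(2N)$ at an odd site $x$ of the block. By the eigenvalue equation and (b), a neighbouring even site $y$ has $|\psi_j(y)|\ge d/(8N)$.

Use the first form of Eq. (2) at $x$ and the second at $y$. Both segments consist of whole cells. For any such segment $J$ and $|E|\le2\eta$, Hadamard's inequality and Eq. (3) give

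$$
\ln\left|\frac{D_J(E)}{D_J(0)}\right|\le\tfrac12\ln\det(1+E^2h_J^{-2})\le\frac{|E|^\alpha W}{\alpha}\le CN^{1-\beta}.
$$

Here we used $\frac12\ln(1+z^2)\le|z|^\alpha/\alpha$.

At $E=0$, the two ratios in Eq. (2) are, in absolute value, products of independent factors $v/w$. By Kolmogorov's maximal inequality, their logarithms are at most $N\lambda/2+CN^{3/4}$ for all central $x,y$, except with probability $CN^{-1/2}$. Therefore $|a_j|,|b_j|\ge e^{-N\lambda/2-CN^{1-\beta}}$. ∎

## Appendix D: Heat current expression

We prove the Proposition on the event of Lemma 2, which does not depend on the baths. Abbreviate $\gamma_i=\gamma_i(0)$, and set

$$
\Gamma_j=\gamma_La_j^2+\gamma_Rb_j^2,\qquad I_j=\frac{2F(E_j)\gamma_L\gamma_Ra_j^2b_j^2}{\Gamma_j},\qquad I_*=\sum_{|E_j|<\varepsilon}I_j .
$$

Equation (11) implies $|\Sigma_i|\le C$. Parts (b) and (d), with Eqs. (5) and (11), give

$$
I_*\ge e^{-N\lambda-CN^{1-\beta}}. \tag{D1}
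$$

### 1. Energies outside the central window

The resolvent identity gives $G_{1N}=G_{1,2m}\,t_{2m}\,g^R_{2m+1,N}$, where $g^R$ is the Green function of the right half with its bath.

For real $D,D'$ we have $|D-\Sigma_RD'|\ge|D|\,\gamma_R(E)/|\Sigma_R|$. Applying this to the determinant in the denominator of $g^R$, and using Eq. (11), gives

$$
\mathcal T(E)\le C\,\frac{\gamma_L(E)\,|G_{1,2m}|^2}{P_R(E)^2}.
$$

Now $\gamma_L(E)|G_{1x}|^2\le-\mathrm{Im}\,G_{xx}$, whose integral over $E$ is at most $\pi$. The same argument applies with the halves exchanged. Using the larger of $P_L^2,P_R^2$ at each energy, part (a) yields

$$
I_L\le e^{-N\lambda+CN^{7/8}},\qquad \int_{|E|\ge\varepsilon}F\,\mathcal T\,dE\le Ce^{-N\lambda-cN^{1-\beta/2}}. \tag{D2}
$$

Equation (2) also gives $|a_j|\le2/|P_L(E_j)|$ and $|b_j|\le2/|P_R(E_j)|$. Since $I_j\le C\min(a_j^2,b_j^2)$,

$$
\sum_{|E_j|\ge\varepsilon}I_j\le CNe^{-N\lambda-cN^{1-\beta/2}} .
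$$

By Eq. (D1), both tails are smaller than $I_*$ by more than any power of $N$.

### 2. Resonances inside the window

Let $g$ be the $2\times2$ restriction of $(E-h)^{-1}$ to the end sites, and let $\Sigma=\mathrm{diag}(\Sigma_L,\Sigma_R)$. Then

$$
G_{1N}=\frac{g_{1N}}{\det(1-\Sigma g)},\qquad g_{1N}=\frac1{P_{[1,N]}(E)}=\frac{t_1\cdots t_{N-1}}{\prod_i(E-E_i)}. \tag{D3}
$$

For $|E|\le\varepsilon$, pairing the levels $\pm E_i$ and using (c) gives

$$
\Big|\sum_{|E_i|>2\varepsilon}\frac{a_i^2}{E-E_i}\Big|\le\frac43\,\varepsilon\sum_i\frac{a_i^2}{E_i^2}=O(\sqrt\varepsilon). \tag{D4}
$$

Levels with $|E_i|\le2\varepsilon$ at distance at least $\rho$ from $E$ contribute at most $N\rho^4$ to $g_{11}$. The same bounds hold for $g_{NN}$.

By (b), the intervals $U_j=[E_j-\rho,E_j+\rho]$ with $|E_j|<\varepsilon$ are disjoint and lie in $[-\varepsilon,\varepsilon]$. On $U_j$, the product in Eq. (D3) gives

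$$
g_{1N}=\frac{a_jb_j}{E-E_j}\Big[1+O\Big(\frac{N|E-E_j|}{d}\Big)\Big]. \tag{D5}
$$

With $z=(a_j,b_j)^T$, we therefore have $g=zz^T/(E-E_j)+B$, where $\|B\|=O(\sqrt\varepsilon)$. The matrix determinant lemma gives

$$
\det(1-\Sigma g)=\det(1-\Sigma B)\left[1-\frac{z^T(1-\Sigma B)^{-1}\Sigma z}{E-E_j}\right].
$$

Equation (11) implies $\|\Sigma z\|^2\le C\Gamma_j$. Using $(1-\Sigma B)^{-1}\Sigma=\Sigma+\Sigma B(1-\Sigma B)^{-1}\Sigma$ and Eq. (11) again, we find

$$
z^T(1-\Sigma B)^{-1}\Sigma z=z^T\Sigma(0)z+O(\sqrt\varepsilon\,\Gamma_j).
$$

Write $z^T\Sigma(0)z=\Omega_j-i\Gamma_j$, where $|\Omega_j|+\Gamma_j\le C\rho^5$. On $U_j$ we obtain

$$
\mathcal T(E)=\frac{4\gamma_L\gamma_Ra_j^2b_j^2}{(E-E_j-\Omega_j)^2+\Gamma_j^2}\,\big(1+O(\sqrt\varepsilon)\big).
$$

By Eq. (5), the relative variation of $F$ on $U_j$ is $O(\rho/d)$. The fraction of the Lorentzian outside $U_j$ is $O(\rho^4)$. Thus $U_j$ contributes $I_j(1+O(\sqrt\varepsilon))$ to the current.

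### 3. Between the resonances

On the rest of $[-\varepsilon,\varepsilon]$, the function

$$\ln|g_{1N}|=\text{const}-\sum_i\ln|E-E_i|$$

is convex on each component. Its maximum is therefore at an endpoint, which is some $E_j\pm\rho$ or $\pm\varepsilon$. Equation (D5) and part (a) give

$$
g_{1N}^2\le\frac4{\rho^2}\sum_{|E_j|<\varepsilon}a_j^2b_j^2+e^{-2N\lambda}.
$$

Together with Eq. (D4) and (c), this shows that $\det(1-\Sigma g)=1+O(\sqrt\varepsilon)$. Hence $\mathcal T\le C\gamma_L\gamma_Rg_{1N}^2$ on this set.

The contribution of the $j$-th term to the current, divided by $I_j$, is at most

$$\frac{C\,\Gamma_j}{\rho^2F(E_j)}\le C\rho .$$

The term $e^{-2N\lambda}$ is negligible by Eq. (D1).

Combining the three regions gives

$$
I_L=I_*\big(1+O(\sqrt\varepsilon)\big)=I_{\rm ME}[h;\gamma_L,\gamma_R]\big(1+O(\sqrt\varepsilon)\big).
$$

Equations (D1) and (D2) then give $\ln I_L=-N\lambda+O(N^{1-\beta})$. This proves the Proposition. ∎

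### 4. The transition point

Let $\delta=0$. By Eq. (3) and Kolmogorov's inequality, every nonzero $|h^{-1}_{xy}|$ lies between $e^{-3N^{3/4}}$ and $e^{3N^{3/4}}$, except with probability $CN^{-1/2}$.

For $|E|\le e^{-4N^{3/4}}$ we then have $\|g\|\le2\|h^{-1}\|$. Pairing the levels in Eq. (D3) also gives $|g_{1N}(E)|\ge|h^{-1}_{1N}|$. Hence $\mathcal T\ge e^{-CN^{3/4}}$ on this interval.

By Eq. (5), $e^{-CN^{3/4}}\le I_L\le C$. This is Eq. (10) at $\delta=0$. ∎
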